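\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\arabic*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Quantum invariants detect the $3$-sphere among graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem from Kirby's list asks whether the Witten--Reshetikhin--Turaev invariants recognize $S^3$. We prove that they do among all closed oriented $3$-manifolds of simplicial volume zero. This reduces the general problem to the Turaev--Viro volume conjecture. Within the same class, the invariants also recognize every Seifert fibered homology sphere, and their absolute values determine every homology sphere up to finitely many possibilities. The plumbing matrices involved may have any signature.
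\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariants \cite{RT,Wi} attach a sequence of complex numbers to a closed oriented $3$-manifold $M$. We use the $\mathrm{SO}(3)$ version $\tau_r(M)$ of Kirby and Melvin \cite{KM}, where $r\ge3$ is odd and $\tau_r(S^3)=1$. Examples of Lickorish \cite{Li} and Funar \cite{Fu} show that this sequence does not determine $M$. Kalfagianni \cite{Ka} constructed infinitely many hyperbolic manifolds whose invariants agree with those of $S^3$ at finitely many prescribed large levels. Whether the whole sequence recognizes $S^3$ is a long-standing question.

Geometrization divides the question in two. If $M$ has a hyperbolic piece, then the volume conjecture of Chen and Yang \cite{CY}, as extended by Detcherry, Kalfagianni, and Yang \cite{DKY}, predicts that a Galois conjugate of $\tau_r(M)$ is exponentially large. Otherwise $M$ is a \emph{graph manifold}, meaning that its prime summands are unions of Seifert fibered pieces along tori, and the conjecture does not separate $M$ from $S^3$. In the analogous argument for knots, due to H.~Murakami and J.~Murakami \cite{MM}, the Alexander polynomial handles the case of volume zero. For closed manifolds the natural substitute is the Casson invariant. It is nonzero for Seifert fibered homology spheres other than $S^3$, but it is additive under splicing (see \cite{NW}), and so it vanishes for many graph homology spheres.

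Much is known about the asymptotics of $\tau_r(M)$ for special graph manifolds. The study of Seifert fibered homology spheres goes back to Lawrence and Rozansky \cite{LR} and Lawrence and Zagier \cite{LZ}, and Witten's asymptotic expansion conjecture was recently proved for them by Andersen, Han, Li, Misteg\aa rd, Sauzin, and Sun \cite{AHL}. Y.~Murakami \cite{YM} obtained asymptotic expansions for negative definite plumbings. For recognition, however, one has to show that the nontrivial terms do not cancel, and one has to allow indefinite plumbings.

Our starting point is the method by which Bringmann, Mahlburg, and Milas \cite{BMM} evaluated the $q$-series of Gukov, Pei, Putrov, and Vafa \cite{GPPV} for star graphs. They sum out the legs, so that a single rational function remains at the central vertex. They remove its singular contributions by pairing $\bs m$ with $-\bs m$, and they convert its higher order poles into quantum modular forms \cite{Za} of different weights. We carry out these steps at every node of an arbitrary tree, directly at a root of unity $e^{2\pi ia/r}$, with partial fractions in place of Laurent expansions. The WRT invariant then becomes a sum of \emph{positive} powers of $\sqrt r$, with coefficients that are Fourier series in the inverse of $a$ modulo $r$. These series cannot all vanish, because $\tau_r(M)\ne0$ for arithmetic reasons. Hence the invariant is unbounded. The principle that a quantum modular form of positive weight is governed by a function of the inverse of $a$ is due to Bettin and Drappeau \cite{BD}.

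\subsection{Statement of the results}

All manifolds are closed, connected, and oriented, homeomorphisms preserve orientation, and homology spheres are integral. The following is Problem 7.1 of \cite{Oh}; see also Problem 3.108 of \cite{Ki}.

\begin{problem}\label{P:Kirby}
Is there a $3$-manifold $M\ne S^3$ with $\tau_r(M)=1$ for all odd $r\ge3$?
\end{problem}

Our main result settles Problem \ref{P:Kirby} for graph manifolds, in a stronger form.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item If $M$ is a graph manifold and $|\tau_r(M)|=1$ for infinitely many primes $r$, then $M=S^3$.
\item If $M$ is a graph manifold, $\Sigma$ is a Seifert fibered homology sphere, and $\tau_r(M)=\tau_r(\Sigma)$ for infinitely many primes $r$, then $M=\Sigma$.
\item For each homology sphere $Y$, there are only finitely many graph manifolds $M$ such that $|\tau_r(M)|=|\tau_r(Y)|$ for infinitely many primes $r$.
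\end{enumerate}
\end{theorem}

The first part follows from a growth law for the Galois conjugates $\tau(M;\zeta)$ of $\tau_r(M)$.

\begin{theorem}\label{T:growth}
Let $M\neq S^3$ be a graph homology sphere with $n$ prime summands, whose JSJ decompositions have $N$ pieces in total.
\begin{enumerate}
\item There are $K\in\N$, $C>0$, and an integer $\kappa\ge N$ such that
\[
\frac1r\sum_{\zeta^r=1,\ \zeta\ne1}|\zeta-1|^{2n}\,|\tau(M;\zeta)|^2\sim Cr^{\kappa}
\]
as $r\to\infty$ through the primes congruent to $1$ modulo $K$.
\item The Ohtsuki series of $M$ is transcendental over $\Q(q)$.
\item Every graph homology sphere with the same WRT invariants as $M$ has $n$ prime summands.
\end{enumerate}
\end{theorem}

The Turaev--Viro volume conjecture \cite{CY,DKY} states that
\[
\limsup_{r\to\infty,\ r\text{ odd}}\frac{2\pi}{r}\log\big|\tau\big(M;e^{4\pi i/r}\big)\big|^2
\]
is the total volume of the hyperbolic pieces of $M$. Theorem \ref{T:main} (1) therefore has the following consequence.

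\begin{corollary}
The Turaev--Viro volume conjecture implies that $S^3$ is the only $3$-manifold with $|\tau_r|=1$ for all odd $r\geq 3$.
\end{corollary}

\begin{remarks}
(1) We do not solve Problem \ref{P:Kirby} for manifolds with a hyperbolic piece.

(2) Bar-Natan and Lawrence \cite{BL} proved that the LMO invariant separates Seifert fibered homology spheres from one another. Theorem \ref{T:main} (2) separates them from all graph manifolds, and uses only $\mathfrak{sl}_2$.

(3) For odd $r$, the $\mathrm{SU}(2)$ invariant is the product of $\tau_r$ with the $\mathrm{SU}(2)$ invariant at $r=3$ or its conjugate \cite{KM}. Thus Theorem \ref{T:main} also applies if the $\mathrm{SU}(2)$ invariants, respectively their absolute values, agree at all levels.
\end{remarks}

Section 2 recalls the invariants and the plumbing description of graph homology spheres. Section 3 contains the partial fraction expansions and the estimates for the resulting Fourier series. Theorem \ref{T:growth} and Theorem \ref{T:main} (1) are proved in Section 4. Section 5 works out examples, which lead to part (2), and Section 6 proves part (3). Open questions are collected in Section 7.

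\section{Definitions and notation}

\subsection{The quantum invariant}

Write $e(x):=e^{2\pi ix}$. Let $r$ be odd and let $\zeta$ be a primitive $r$-th root of unity. If $x\in\Q$ has denominator prime to $r$, then we define $\zeta^x$ by reducing $x$ modulo $r$, and we set
\[
\{x\}:=\zeta^{x/2}-\zeta^{-x/2},\qquad [x]:=\{x\}/\{1\}.
\]
For a framed link $L$, let $J_L(\bs k)$ be its colored Jones polynomial at $q=\zeta$, normalized so that the unknot with color $k$ and framing $f$ has value $\zeta^{f(k^2-1)/4}[k]$. Put $\langle L\rangle:=\sum_{\bs k}J_L(\bs k)\prod_v[k_v]$, where each $k_v$ runs over the odd integers between $0$ and $r$. If $M$ is obtained by surgery on $L$, then
\[
\tau(M;\zeta):=\frac{\langle L\rangle}{\langle U_+\rangle^{\sigma_+}\langle U_-\rangle^{\sigma_-}|\langle U_+\rangle|^{\sigma_0}},\qquad \tau_r(M):=\tau\big(M;e(1/r)\big).
\]
Here $U_\pm$ is the unknot with framing $\pm1$, and $\sigma_+,\sigma_-,\sigma_0$ count the positive, negative, and zero eigenvalues of the linking matrix. The invariant is multiplicative under connected sum, and reversing the orientation conjugates it.

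We use two known arithmetic results.

\begin{proposition}\label{P:known}
\begin{enumerate}
\item \textnormal{(H.~Murakami \cite{HM}; see also \cite{CM}.)} If $r\ge5$ is prime, then $|\tau(M;\zeta)|^2$ lies in $\Z[\zeta]$ and is congruent to $|H_1(M;\Z)|^{r-3}$ modulo $\zeta-1$. The order of an infinite group is read as $0$.
\item \textnormal{(Habiro \cite{Ha}.)} For a homology sphere $M$, the numbers $\tau(M;\zeta)$ are the values of a single element $J_M$ of the Habiro ring $\widehat{\Z[q]}$. An element of this ring is determined by its values at any infinite set of roots of unity of prime order. It is also determined by its Taylor series at $q=1$, which for $J_M$ is the Ohtsuki series.
\end{enumerate}
\end{proposition}

In particular, for a homology sphere $M$ and a prime $r\ge5$,
\begin{equation}\label{E:nonzero}
\tau(M;\zeta)\in\Z[\zeta]\setminus\{0\}.
\end{equation}

\begin{lemma}\label{L:reduce}
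Suppose that $Y$ is a homology sphere and $|\tau_r(M)|=|\tau_r(Y)|$ for infinitely many primes $r$. Then $M$ is a homology sphere and $J_{M\#-M}=J_{Y\#-Y}$. If $\tau_r(M)=\tau_r(Y)$ for infinitely many primes $r$, then $J_M=J_Y$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:known} (1), the group $H_1(M;\Z)$ is finite, and the square of its order is congruent to $1$ modulo infinitely many primes. So the group is trivial. Now apply Proposition \ref{P:known} (2).
\end{proof}

\subsection{Plumbing graphs}\label{S:plumb}

Consider a forest whose vertices carry integer weights. Its matrix $A$ has the weights on the diagonal, entries $1$ for the edges, and entries $0$ elsewhere. The associated plumbed manifold is obtained by surgery on the corresponding link of unknots, which has linking matrix $A$. Let $\delta_v$ be the degree of the vertex $v$, and call $v$ a \emph{node} if $\delta_v\ge3$.

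We call the forest \emph{reduced} if $\det A=\pm1$ and every vertex other than a node has weight at most $-2$. Each tree in a reduced forest has a node, since a chain with such weights has determinant at least $2$ in absolute value. By Neumann's normal form (\cite[Theorem 4.1]{Ne}; see also \cite[Chapter V]{EN}), every graph homology sphere is plumbed along a reduced forest. The trees correspond to the prime summands and the nodes to their JSJ pieces, and the empty forest gives $S^3$. We write $n$ for the number of trees and $N$ for the number of nodes.

Deleting the nodes leaves a union of chains. A chain attached to one node is a \emph{leg}, and a chain joining two nodes is a \emph{bridge}. An edge between two nodes counts as an empty bridge. The \emph{order} of a chain is the absolute value of its determinant, which is $1$ for an empty bridge. Only finitely many chains with weights at most $-2$ have a given order.

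Suppose that the node $v$ has $\nu_v$ bridges and $h_v$ legs, of orders $p_{v,1},\dots,p_{v,h_v}\ge2$. These orders are pairwise coprime. Indeed, if a prime divided two of them, then modulo that prime both legs would have null vectors with nonzero entry next to $v$, and a combination of the two would be a null vector of $A$. It follows that
\begin{equation}\label{E:chi}
\chi_v:=\delta_v-2-\sum_{i=1}^{h_v}\frac1{p_{v,i}}=\nu_v-2+\sum_{i=1}^{h_v}\Big(1-\frac1{p_{v,i}}\Big)\ge\frac1{42},
\end{equation}
unless $\nu_v=0$ and the orders are $2,3,5$. In this exceptional case we speak of a \emph{Poincar\'e tree}. It gives the Poincar\'e sphere with one of its orientations.

Let $A_0$ be the submatrix of $A$ on the vertices that are not nodes, and let $S$ be the Schur complement of $A_0$ in $A$. We attach to the forest the quadratic form and the functions
\[
B(\bs m):=\tfrac14\bs m^TS\bs m\quad(\bs m\in\Z^N),\qquad
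F_v(x):=\frac{\prod_{i=1}^{h_v}2\sin(\pi x/p_{v,i})}{(2\sin\pi x)^{\delta_v-2}}.
\]
For nodes $v\ne w$, the coefficient of $m_vm_w$ in $B$ is $\pm\frac1{2d}$ if they are joined by a bridge of order $d$, and is $0$ otherwise. A \emph{modulus} of the forest is a positive multiple $K$ of $8\det A_0$. Then $KB$ has integer coefficients and each $F_v$ has period $K$.

\section{Preliminaries}

\subsection{Partial fractions}

The poles of $F_v$ lie in $\Z$. Write its principal part at $m\in\Z$ as $\sum_{j\ge1}c_{v,j}(m)(m-x)^{-j}$. The functions $c_{v,j}$ have period $K$ and vanish for $j>\delta_v-2$. Set $\omega_{v,j}(m):=c_{v,j}(m)m^{-j}$ for $m\neq0$, and $\omega_{v,j}(0):=0$. Since $F_v(-x)=(-1)^{\nu_v}F_v(x)$, we have
\begin{equation}\label{E:parity}
\omega_{v,j}(-m)=(-1)^{\nu_v}\omega_{v,j}(m).
\end{equation}
Put $F_v^*(x):=F_v(x)+2\cos(\pi x/30)$ if $v$ is the node of a Poincar\'e tree, and $F_v^*:=F_v$ otherwise.

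\begin{lemma}\label{L:pf}
\begin{enumerate}
\item With absolute implied constants, we have $c_{v,j}(m)\ll1$, and $c_{v,j}(m)\ll(|m|+1)/p_{v,i}$ for each $i$. Moreover $\sum_{m\in I}c_{v,1}(m)\ll1$ for every finite interval $I$.
\item Let $r\equiv1\pmod K$ be prime. If $r\nmid y$, or if $y=0$ and $\nu_v=0$, then
\[
F_v^*\Big(y-\frac yr\Big)=\sum_{j\ge1}r^j\sum_{m\equiv y\ (\mathrm{mod}\ r)}\omega_{v,j}(m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the circle $|x-m|=\frac12$, the product formula for the sine gives $|\sin\pi x|\ge1$. We also have $|\sin w|\le\min(1,|w|)\cosh(\operatorname{Im}w)$. Since $h_v\le\delta_v$ and the $p_{v,i}$ are distinct, on this circle
\[
|F_v(x)|\le4\prod_{p\ge2}\cosh\Big(\frac{\pi}{2p}\Big)\prod_{i=1}^{h_v}\min\Big(1,\frac{\pi(|m|+1)}{p_{v,i}}\Big).
\]
The first two bounds follow from Cauchy's estimate.

On a line $\operatorname{Re}x\in\frac12+\Z$, the inequality $\cosh(s/p)\le(\cosh s)^{1/p}$ gives $|F_v(x)|\le4\cosh(\pi\operatorname{Im}x)^{-\chi_v}$. For a Poincar\'e tree, a direct calculation gives
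\[
F_v^*(x)=\frac{\cos(2\pi x/15)+\cos(7\pi x/15)}{\cos(\pi x/2)}.
\]
Together with \eqref{E:chi}, this shows that the integral of $|F_v^*|$ over such a line is bounded by an absolute constant. Also $F_v^*(x)\to0$ as $|\operatorname{Im}x|\to\infty$, uniformly in $\operatorname{Re}x$. The residue theorem in a strip between two such lines gives the third bound.

(2) Integrate $F_v^*(\xi)/(\xi-x)$ around the strip $|\operatorname{Re}\xi|\le X+\frac12$ and let the integer $X$ tend to infinity. Away from the poles we obtain
\[
F_v^*(x)=\sum_{j\ge1}\sum_{b\in\Z}\frac{c_{v,j}(b)}{(b-x)^j}.
\]
By (1), the inner sums converge in both directions. If $\nu_v=0$, then $F_v(0)=0$, so that $x=0$ is not a pole. Now take $x=y-y/r$ and $m=y+r(b-y)$. Then $b-x=m/r$ and $m\equiv b\pmod K$, which gives the claim.
\end{proof}

\subsection{Cuspidal series}

A \emph{cuspidal weight} is a function on $\Z$ of the form $\omega(m)=c(m)m^{-j}$, with $\omega(0)=0$, where $j\in\N$ and $c$ is periodic, of mean zero if $j=1$. Its \emph{size} is the least number that bounds $|c|$ and, if $j=1$, also the sums of $c$ over intervals. A \emph{cuspidal series} is a finite linear combination of series
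\begin{equation}\label{E:series}
\Theta(t)=\sum_{\bs m\in\Z^N}\omega_1(m_1)\cdots\omega_N(m_N)\,e\big(tB(\bs m)\big),
\end{equation}
where the $\omega_v$ are cuspidal weights and $B$ is any real quadratic form. The product of two cuspidal series is again one. For a power of two $X\geq 2$, let $\Theta^X$ be the truncation to $\max_v|m_v|\le X$.

We say that $\Theta$ has \emph{modulus} $K$, where $4\mid K$, if the periodic factors have period $K$ and $KB$ has integer coefficients. An \emph{admissible point} is then a number
\[
t=\frac{Ku}r,\qquad r\equiv1\ (\mathrm{mod}\ K)\text{ prime},\qquad 1\le u\le r-1.
\]
For the rest of the paper we attach to such a point the quantities
\begin{equation}\label{E:attach}
\zeta:=e\Big(\frac ar\Big)\ \text{ with }Kau\equiv1\ (\mathrm{mod}\ r),\qquad z:=\zeta^{1/K},\qquad g:=\sum_{k\in\F_r}\zeta^{k^2}=\pm\sqrt r.
\end{equation}
At an admissible point, $e(tB(\bs m))$ depends only on $\bs m$ modulo $r$. Since $r$ is prime to $K$, the restriction of $\omega_v$ to a residue class modulo $r$ is again a cuspidal weight, and so its sum converges. Hence
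\[
\Theta[t]:=\lim_{X\to\infty}\Theta^X(t)
\]
exists, and it is multiplicative in $\Theta$. We compare these values with the $L^2$-limit of the series, using the seminorms
\[
\|f\|_T^2:=\frac1{2T}\int_{-T}^T|f(t)|^2\,dt,\qquad \|f\|_{(r)}^2:=\frac1r\sum_{u=1}^{r-1}\Big|f\Big(\frac{Ku}r\Big)\Big|^2 .
\]

\begin{lemma}\label{L:tail}
The truncations of \eqref{E:series} converge in $L^2_{\mathrm{loc}}(\R)$ to a function, again denoted by $\Theta$, and
\[
\|\Theta-\Theta^X\|_T\ll X^{-1/4}\qquad\text{for all }T>0.
\]
If $\Theta$ has modulus $K$, then also $\|\Theta[\,\cdot\,]-\Theta^X\|_{(r)}\ll X^{-1/4}$. The implied constants depend only on $N$ and on a bound for the sizes of the weights. In particular, they are independent of $B$, $T$, and $r$.
\end{lemma}

\begin{proof}
We first show that for $\phi(x)=Ex^2+Lx$ the sum
\[
\sigma(t):=\sum_{X<|m|\le2X}\omega(m)\,e\big(t\phi(m)\big)
\]
is $O(X^{-1/3})$ in either seminorm. Here $E,L$ are arbitrary real numbers in the first case, and $KE,KL\in\Z$ in the second. This is trivial if $j\ge2$, so let $j=1$.

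For $\|\cdot\|_T$, we may rescale $\phi$ and assume that $T=1$. Let $\lambda:=X^{-1/3}$. Split the range of summation into at most six intervals, on each of which $|\phi'|\le\lambda$, or $\phi'>\lambda$, or $\phi'<-\lambda$. On an interval of the first kind, the derivative of $x^{-1}e(t\phi(x))$ is $O(X^{-2}+\lambda X^{-1})$ for $|t|\le1$. Partial summation then bounds the contribution by $O(X^{-1}+\lambda)$. On the other intervals the frequencies $\phi(m)$ are $\lambda$-separated, and the mean value inequality of Montgomery and Vaughan \cite{MV} gives
\[
\int_{-1}^1\Big|\sum\omega(m)e\big(t\phi(m)\big)\Big|^2dt\le\big(2+\lambda^{-1}\big)\sum|\omega(m)|^2\ll X^{-2/3}.
\]

For $\|\cdot\|_{(r)}$, if $r$ divides both $KE$ and $KL$, then $\sigma\ll X^{-1}$ by partial summation. Otherwise $K\phi$ takes each value at most twice on $\F_r$. Since $r\equiv1\pmod K$, the values of $c$ along a progression of difference $r$ are its values at consecutive integers. So the sum of $\omega$ over the part of a residue class in our range is $O(X^{-1})$. At most $2X$ classes occur, and Parseval's identity gives $\|\sigma\|^2_{(r)}\ll X^{-1}$.

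Now $\Theta^{2X}-\Theta^X$ is a sum over $N$ product sets. In the $v$-th of them $X<|m_v|\le2X$, and all other variables are at most $2X$ in absolute value. Fix the other variables and apply the bound for $\sigma$ to the sum over $m_v$. This shows that $\Theta^{2X}-\Theta^X$ is $O(X^{-1/3}(\log X)^{N-1})$ in either seminorm. Summing over $X,2X,4X,\dots$ finishes the proof.
\end{proof}

The next result shows that a cuspidal series that is nonzero at one admissible point is nonzero on average.

\begin{proposition}\label{P:values}
Let $\Theta,\Theta_1,\dots,\Theta_s$ be cuspidal series of modulus $K$.
\begin{enumerate}
\item If $t_0$ is admissible, then for all $T>0$
\begin{equation}\label{E:shift}
\|\Theta(t_0+\cdot)-\Theta^X(t_0+\cdot)\|_T\ll X^{-1/4}.
\end{equation}
The constant depends on $t_0$ and the weights, but not on $T$ or $B$. Moreover,
\begin{equation}\label{E:Lebesgue}
\lim_{T\to0}\|\Theta(t_0+\cdot)-\Theta[t_0]\|_T=0.
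\end{equation}
In particular, if $\Theta=0$ almost everywhere, then $\Theta[t_0]=0$.
\item For Laurent polynomials $P_1,\dots,P_s$, we have
\[
\lim_{r\to\infty}\Big\|\sum_kP_k(z)\Theta_k[t]\Big\|_{(r)}^2=\frac1K\int_0^K\!\!\int_0^1\Big|\sum_kP_k\big(e(x)\big)\Theta_k(t)\Big|^2dx\,dt.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R$ be the denominator of $t_0$, and split the sum according to $\bs m$ modulo $R$. This writes $\Theta(t_0+\cdot)$ as a combination, with coefficients of absolute value $1$, of cuspidal series whose weights are restricted to residue classes. Lemma \ref{L:tail} gives \eqref{E:shift}. Since $\Theta^X$ is continuous, the upper limit of the norm in \eqref{E:Lebesgue} is at most $O(X^{-1/4})+|\Theta^X(t_0)-\Theta[t_0]|$. Now let $X\to\infty$.

(2) By Lemma \ref{L:tail}, it suffices to treat the truncations $\Theta_k^X$, which are Laurent polynomials in $e(t/K)$. Let a bar denote the inverse modulo $r$, so that $z=e(\overline{K^2u}/r)$ and $e(t/K)=e(u/r)$. For fixed integers $(k,\ell)\ne(0,0)$, Weil's bound for Kloosterman sums \cite{We} gives
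\[
\frac1r\sum_{u=1}^{r-1}e\Big(\frac{k\,\overline{K^2u}+\ell u}{r}\Big)\ll r^{-1/2}.
\]
The claim follows by expanding the square.
\end{proof}

From now on, equality of cuspidal series means equality almost everywhere.

\begin{corollary}\label{C:powers}
Let $\Theta_0,\dots,\Theta_s$ be cuspidal series of modulus $K$. If $\sum_kg^k\Theta_k[t]=0$ at all admissible points, then every $\Theta_k$ is zero.
\end{corollary}

\begin{proof}
By Proposition \ref{P:values} (2), the norms $\|\Theta_k[\,\cdot\,]\|_{(r)}$ are bounded. Dividing by $g^s$ shows that $\|\Theta_s[\,\cdot\,]\|_{(r)}\to0$, so $\Theta_s=0$. By Proposition \ref{P:values} (1) we may drop this term, and we conclude by induction.
\end{proof}

\section{Galois conjugates and the proof of Theorem \ref{T:main} (1)}

\subsection{An exact formula}

For a nonempty reduced forest and $j\in\N$, define
\[
\Omega_j(\bs m):=\sum_{\substack{j_1+\dots+j_N=j\\ j_v\ge1}}\ \prod_{v}\omega_{v,j_v}(m_v),\qquad
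\Theta_j(t):=\sum_{\bs m\in\Z^N}\Omega_j(\bs m)\,e\big(tB(\bs m)\big).
\]
By Lemma \ref{L:pf} (1), these are cuspidal series of modulus $K$ whose weights have absolutely bounded size. They vanish unless $N\le j\le\sum_v(\delta_v-2)$.

The pairing of $\bs m$ with $-\bs m$ from \cite{BMM} now takes the following form. Consider a bridge of order $d$ between $v$ and $w$, and let $U$ be the set of nodes on the side of $w$. Let $\bs m^*$ be obtained from $\bs m$ by changing the signs of the coordinates in $U$. The sum of the $\nu_{v'}$ over $v'\in U$ is odd, so \eqref{E:parity} gives
\begin{equation}\label{E:flip}
\Omega_j(\bs m^*)=-\Omega_j(\bs m),\qquad B(\bs m^*)-B(\bs m)=\pm\frac{m_vm_w}d.
\end{equation}

\begin{proposition}\label{P:exact}
Let $M$ be plumbed along a nonempty reduced forest without Poincar\'e trees. There are $\varepsilon\in\{\pm1\}$ and $\gamma\in\Q$ such that, for every modulus $K$, we have $K\gamma\in\Z$ and
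\begin{equation}\label{E:exact}
2^n(\zeta-1)^n\,\tau(M;\zeta)=\varepsilon\,\zeta^\gamma\sum_{j\ge N}g^{2j-N}\,\Theta_j[t]
\end{equation}
at all admissible points. For a Poincar\'e tree we have instead
\begin{equation}\label{E:Poincare}
2(\zeta-1)\,\tau(M;\zeta)=\varepsilon\,\zeta^\gamma\big(g\,\Theta_1[t]-2\zeta^{-B(1)}\big).
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{E:exact} are multiplicative, so we consider one tree, with $V$ vertices. In this proof $\doteq$ denotes equality up to a factor $\pm\zeta^\gamma$, where the sign and $\gamma\in(4\det A_0)^{-1}\Z$ depend only on the tree. By quadratic reciprocity, $-1$ and all prime divisors of $K$ are squares modulo $r$.

The link of the tree is an iterated connected sum of Hopf links, and therefore
\begin{equation}\label{E:bracket}
\langle L\rangle=\sum_{\bs k}\prod_v\zeta^{A_{vv}(k_v^2-1)/4}\,[k_v]^{2-\delta_v}\prod_{\text{edges }vw}[k_vk_w].
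\end{equation}
The summand is even in each $k_v\in\F_r^*$, and the odd colors represent $\F_r^*/\{\pm1\}$. We may thus let each $k_v$ run over $\F_r^*$, at the cost of a factor $2^{-V}$. If $\delta_v\le2$, then we may also include $k_v=0$, where the summand vanishes. Expanding the factors $\{k_vk_w\}$ produces $2^{V-1}$ sums. Since the graph is a tree, they are carried into one another by changing signs of the $k_v$. A one-variable Gauss sum gives $\langle U_\pm\rangle=\mp\zeta^{\mp3/4}g/\{1\}$. Hence
\[
2(\zeta-1)\,\tau(M;\zeta)\doteq g^{-V}\sum_{\bs k}\zeta^{\frac14\bs k^TA\bs k}\prod_v\{k_v\}^{2-\delta_v}.
\]

Next we sum out the legs and bridges. Expand the factor $\{k_v\}$ at each leaf, and use
\[
\sum_{\bs x\in\F_r^{V-N}}\zeta^{\frac14\bs x^TA_0\bs x+\frac12\bs x^T\bs b}=g^{V-N}\,\zeta^{-\frac14\bs b^TA_0^{-1}\bs b}.
\]
Here $\bs b$ collects the colors of the adjacent nodes and the signs chosen at the leaves. The terms that are quadratic in the node colors produce the Schur complement. The corner entry of the inverse matrix of a leg of order $p$ is $\pm1/p$, so the two signs at its leaf combine to $\pm\{k_v/p\}$, where $v$ is the adjacent node. This gives
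\[
2(\zeta-1)\,\tau(M;\zeta)\doteq g^{-N}\sum_{\bs k\in(\F_r^*)^N}\zeta^{B(\bs k)}\prod_{\text{nodes }v}\frac{\prod_i\{k_v/p_{v,i}\}}{\{k_v\}^{\delta_v-2}}.
\]

Substitute $\bs y=a\bs k$. By \eqref{E:attach} we have $\zeta^{B(\bs k)}=e(tB(\bs y))$. If $2p\mid K$, then $(1-r)/(2p)$ is an inverse of $2p$ modulo $r$, and so $\{k_v/p\}=-2i\sin\big(\frac\pi p(y_v-\frac{y_v}r)\big)$. The total power of $-i$ is $\sum_v(2-\nu_v)=2$. Thus
\begin{equation}\label{E:nodes}
2(\zeta-1)\,\tau(M;\zeta)\doteq g^{-N}\sum_{\bs y\in(\F_r^*)^N}e\big(tB(\bs y)\big)\prod_vF_v\Big(y_v-\frac{y_v}r\Big).
\end{equation}

Suppose that $N\ge2$. Lemma \ref{L:pf} (2) and $r=g^2$ give \eqref{E:exact}, except that the terms of $\Theta_j$ with some $m_v$ divisible by $r$ are missing. These terms cancel in every truncation. To see this, order the nodes and choose a bridge at each of them. Given such an $\bs m$, let $v$ be the first node with $r\mid m_v$, and form $\bs m^*$ using the bridge chosen at $v$. This defines an involution. By \eqref{E:flip}, it preserves $e(tB(\bs m))$ and changes the sign of $\Omega_j(\bs m)$.

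If $N=1$, then $F_v(0)=0$, so we may include $y=0$ in \eqref{E:nodes} before applying Lemma \ref{L:pf} (2). For a Poincar\'e tree we have $B(1)=\pm\frac1{120}$, and the difference $F_v-F_v^*$ adds to the sum the term
\[
-\sum_{k\in\F_r}\zeta^{B(k)}\big(\zeta^{k/60}+\zeta^{-k/60}\big)=-2g\,\zeta^{-B(1)}.\qedhere
\]
\end{proof}

\subsection{The leading term}

The following is a more precise version of Theorem \ref{T:growth}.

\begin{theorem}\label{T:leading}
Let $M$ be plumbed along a nonempty reduced forest.
\begin{enumerate}
\item There are an integer $\kappa\ge N$, a number $\gamma\in\Q$, and a cuspidal series $\Phi\ne0$ such that, for every modulus $K$,
\begin{equation}\label{E:leading}
\lim_{r\to\infty}\big\|g^{-\kappa}(\zeta-1)^n\tau(M;\zeta)-z^{K\gamma}\,\Phi[t]\big\|_{(r)}=0.
\end{equation}
If the forest has no Poincar\'e tree, or consists of a single tree, then $\Phi=\pm2^{-n}\Theta_j$ and $\kappa=2j-N$, where $j$ is maximal with $\Theta_j\ne0$.
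\item The quantities $n$, $\kappa$, $\gamma$, and $\Phi$ depend only on $J_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume first that there is no Poincar\'e tree. By \eqref{E:nonzero} and \eqref{E:exact}, some $\Theta_j$ is nonzero at an admissible point, and hence $\Theta_j\neq0$ by Proposition \ref{P:values} (1). Take the largest $j$ with $\Theta_j\ne0$. Then $\kappa:=2j-N\ge N$. The terms in \eqref{E:exact} with larger index vanish at all admissible points, again by Proposition \ref{P:values} (1). So
\begin{equation}\label{E:shape}
g^{-\kappa}(\zeta-1)^n\tau(M;\zeta)=z^{K\gamma}\Phi[t]+\big(\text{finitely many terms }g^{-k}z^\ell\Psi[t]\big),
\end{equation}
where $k\ge1$, $\ell\in\Z$, and $\Psi$ is a cuspidal series or a constant. The extra terms have norm $O(r^{-1/2})$ by Proposition \ref{P:values} (2). The same proposition shows that $\Phi[t_0]\ne0$ for some admissible $t_0$.

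For a Poincar\'e tree, \eqref{E:Poincare} has the shape \eqref{E:shape} with $\kappa=1$. Here $\Theta_1[t]\ne0$ at \emph{every} admissible point. Otherwise $(\zeta-1)\tau(M;\zeta)$ would be a root of unity, which contradicts \eqref{E:nonzero} because $\zeta-1$ is not a unit.

In general, we multiply the formulas \eqref{E:shape} for the Poincar\'e trees and for the rest of the forest. The product of the leading series is nonzero at $t_0$, and hence is nonzero.

(2) Let $J_M=J_{M'}$, denote the data of $M'$ by primes, and choose a common modulus $K$. We may assume that $\kappa\ge\kappa'$. Approximate $g^{-\kappa}(\zeta-1)^{n+n'}\tau(M;\zeta)$ by means of \eqref{E:leading} for both manifolds, and apply Proposition \ref{P:values} (2). If $\kappa>\kappa'$, we get $\Phi=0$, a contradiction. So $\kappa=\kappa'$, and
\[
(z^K-1)^{n'}z^{K\gamma}\,\Phi(t)=(z^K-1)^{n}z^{K\gamma'}\,\Phi'(t)
\]
for almost all $t\in\R$ and all $z$ on the unit circle. The two Laurent polynomials in $z$ are therefore proportional. This forces $n=n'$ and $\gamma=\gamma'$, and then $\Phi=\Phi'$.
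\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
As $u$ runs from $1$ to $r-1$, the number $\zeta$ in \eqref{E:attach} runs over the primitive $r$-th roots of unity. Thus (1) follows from \eqref{E:leading} and Proposition \ref{P:values} (2), with $C=\frac1K\int_0^K|\Phi(t)|^2dt$. Part (3) follows from Theorem \ref{T:leading} (2), since $J_M\ne J_{S^3}$ by (1).

For (2), suppose that the Ohtsuki series is a root of a polynomial over $\Z[q]$ with leading coefficient $P(q)\ne0$. By Proposition \ref{P:known} (2), so is $J_M$. Then $P(\zeta)\tau(M;\zeta)$ satisfies a monic equation with bounded coefficients, and is therefore bounded. Multiplying \eqref{E:leading} by $P(\zeta)$ gives $\|P(z^K)\Phi[t]\|_{(r)}\to0$. This contradicts Proposition \ref{P:values} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} \textnormal{(1)}]
By Lemma \ref{L:reduce}, $M$ is a homology sphere and $|\tau(M;\zeta)|=1$ for all $\zeta$. The left-hand side in Theorem \ref{T:growth} (1) is then bounded, so $M=S^3$.
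\end{proof}

\section{Explicit examples and the proof of Theorem \ref{T:main} (2)}

\subsection{Star graphs}

The reduced trees with one node give exactly the Seifert fibered homology spheres other than $S^3$ (see \cite{EN,Ne}). If the legs have orders $p_1,\dots,p_h$, then the manifold is $\pm\Sigma(p_1,\dots,p_h)$. Since $\det A=\pm1$, we have
\[
B(m)=\pm\frac{m^2}{4p_1\cdots p_h}.
\]
The sign is that of the Euler number of the fibration, and it determines the orientation.

\begin{proposition}\label{P:star}
For a reduced tree with one node, $\Theta_1\ne0$ and $\kappa=2h-5$. The frequencies that occur in $\Phi$ are the numbers $B(m)$, where $m\in\N$ is divisible by none of the $p_i$. In particular, $\Phi$ determines the manifold among Seifert fibered homology spheres.
\end{proposition}

\begin{proof}
By \eqref{E:parity}, $\Theta_j(t)=2\sum_{m\ge1}\omega_{v,j}(m)e(tB(m))$, and these frequencies are distinct. The order of the pole of $F_v$ at $m$ is $h-2$ minus the number of $p_i$ that divide $m$. The pole at $m=p_4\cdots p_h$ is simple (with $m=1$ if $h=3$), so $\Theta_1\ne0$. The maximal order $h-2$ is attained precisely when no $p_i$ divides $m$. This gives $\kappa$ and the frequencies.

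The frequency of least absolute value is $B(1)$. So $\Phi$ determines $B$, and also the set of $m\in\N$ that are divisible by some $p_i$. The $p_i$ are the minimal elements of this set under divisibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} \textnormal{(2)}]
By Lemma \ref{L:reduce}, $M$ is a homology sphere and $J_M=J_\Sigma$. By part (1), we may assume that neither manifold is $S^3$. Denote the data of $\Sigma$ by primes. Theorem \ref{T:leading} (2) gives $n=1$, $\kappa=\kappa'$, $\gamma=\gamma'$, and $\Phi=\Phi'$. By Proposition \ref{P:star}, it remains to show that $N=1$.

Suppose that $N\ge2$. Then $\kappa'=\kappa\ge2$, so neither tree is a Poincar\'e tree. By \eqref{E:exact},
\[
\varepsilon\sum_{j\ge N}g^{2j-N}\,\Theta_j[t]=\varepsilon'\sum_{j\ge1}g^{2j-1}\,\Theta_j'[t]
\]
at all admissible points. The first power of $g$ does not occur on the left. Corollary \ref{C:powers} gives $\Theta_1'=0$, which contradicts Proposition \ref{P:star}.
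\end{proof}

\subsection{An indefinite example}

Take two nodes of weight $-1$, attach leaves of weights $-2$ and $-3$ to each, and join them by a bridge with weights $-6,-6$. This tree is reduced. It gives a splice of two trefoil complements, whose Casson invariant is zero. At both nodes $F_v(x)=\sin(\pi x/3)/\cos(\pi x/2)$, so $c_{v,1}(m)=\frac{\sqrt3}{\pi}\big(\frac{12}m\big)$. We obtain $\kappa=2$ and
\[
\Phi(t)=\pm\frac{3}{2\pi^2}\sum_{m_1m_2\ne0}\Big(\frac{12}{m_1m_2}\Big)\frac1{m_1m_2}\,e\Big(t\,\frac{m_1^2+12m_1m_2+m_2^2}{840}\Big).
\]
The quadratic form is indefinite and represents each of its nonzero values infinitely often. Theorem \ref{T:leading} shows that $\Phi\ne0$ without evaluating any Fourier coefficient.

\section{Infinite families and the proof of Theorem \ref{T:main} (3)}

We show that $\Phi$ cannot stay fixed along an infinite family of forests. The uniformity in Lemma \ref{L:tail} bounds the legs and bridges. To bound the weights of the nodes we need one more result.

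\subsection{Algebraic independence}

Give $\R$ the counting measure. By Young's inequality, $\bigcap_{p>1}\ell^p(\R)$ is a commutative algebra under convolution. Its elements are bounded, and its unit is the indicator function $\bs 1$ of $\{0\}$. Fix $D\in\N$ and a finite set $\mathcal B\subset\R\setminus\{0\}$ in which no ratio of distinct elements is a rational square. For $b\in\mathcal B$, $y\in\Z/D\Z$, and $j\in\N$, define an element of this algebra by
\[
\vartheta_{b,y,j}(bm^2):=m^{-j}\qquad\text{for }m\in\N\text{ with }m\equiv y\ (\mathrm{mod}\ D),
\]
and $\vartheta_{b,y,j}:=0$ elsewhere.

\begin{lemma}\label{L:indep}
The elements $\vartheta_{b,y,j}$ are algebraically independent over $\mathbb C$.
\end{lemma}

\begin{proof}
Suppose that $\Pi(\vartheta)=0$, where $\Pi$ is a nonzero polynomial of least possible degree. Among the variables that occur in $\Pi$, choose $\vartheta_0=\vartheta_{b,y,j}$ with $j$ minimal. We show that $\partial\Pi/\partial\vartheta_0$ also vanishes at $\vartheta$, which is a contradiction.

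Fix $\alpha\in\R$ and let $T$ be large. Consider the integers $m\equiv y\pmod D$ with $T<m\le2T$, and put $x:=bm^2$. Let $\vartheta_1*\dots*\vartheta_k$ be a nonconstant monomial of $\Pi$, where $\vartheta_v$ is supported on numbers $b_vm_v^2$. Its value at $x+\alpha$ is a sum over the representations $x+\alpha=\sum_vb_vm_v^2$. Let $\rho(m)$ be the contribution of those in which no summand equals $x$. Those with at least two summands equal to $x$ contribute $O(T^{-2j})$, since convolution products are bounded. Therefore
\begin{equation}\label{E:jump}
(\vartheta_1*\dots*\vartheta_k)(x+\alpha)=\sum_{v=1}^k\vartheta_v(x)\,\Big(\mathop{\ast}_{w\ne v}\vartheta_w\Big)(\alpha)+\rho(m)+O\big(T^{-2j}\big).
\end{equation}
Here $\vartheta_v(x)=m^{-j}$ if $\vartheta_v=\vartheta_0$. Otherwise $\vartheta_v(x)\ll T^{-j-1}$, by the choice of $\mathcal B$ and $j$.

We now estimate $\sum_m\rho(m)$. In any representation, the largest variable $m_v$ lies in a dyadic interval $(U,2U]$ with $U\gg T$. Fix the other variables. Then $(m,m_v)$ lies on a curve $b_vm_v^2-bm^2=\beta$, where $\beta\ne0$ because no summand equals $x$. This curve is an ellipse or a hyperbola. By Jarn\'\i k's theorem \cite{Ja}, a strictly convex arc of length $O(U)$ contains $O(U^{2/3})$ lattice points. Hence
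\[
\sum_m\rho(m)\ll\sum_{U}U^{\frac23-j}(\log U)^{k-1}=o\big(T^{1-j}\big).
\]
Multiply \eqref{E:jump} by $m^j$, average over $m$, and sum over the monomials of $\Pi$. The constant term of $\Pi$ does not contribute, since $x+\alpha\neq0$. Letting $T\to\infty$, we obtain $\frac{\partial\Pi}{\partial\vartheta_0}(\vartheta)(\alpha)=0$, as required.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{T:main} \textnormal{(3)}]
By uniqueness of the prime decomposition, the map $M\mapsto M\#-M$ is finite-to-one. In view of Lemma \ref{L:reduce}, it thus suffices to rule out an infinite sequence of distinct graph homology spheres $M_i$ with the same $J_{M_i}$. Choose reduced forests for them. We pass to subsequences and renumber without comment.

By Theorem \ref{T:leading}, the numbers $n$ and $\kappa$ are constant and $N\le\kappa$. We may assume that all the forests contain equally many Poincar\'e trees of each orientation. By \eqref{E:nonzero} we may cancel these summands, and so we assume that there are none. We may also assume that the graph formed by the nodes and bridges is independent of $i$. Let $j:=(\kappa+N)/2$, and write $\Theta^{(i)}$, $\Omega^{(i)}$, and $B_i$ for the objects $\Theta_j$, $\Omega_j$, and $B$ of the $i$-th forest. By Theorem \ref{T:leading}, we may assume that all the $\Theta^{(i)}$ equal one function $\Theta\ne0$. Lemmas \ref{L:pf} and \ref{L:tail} give
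\begin{equation}\label{E:uniform}
\|\Theta-\Theta^{(i),X}\|_T\ll X^{-1/4},
\end{equation}
uniformly in $i$ and $T$.

\emph{Legs and bridges.} Suppose that the order of a leg at some node tends to infinity. Then $\Omega^{(i)}(\bs m)\to0$ for each $\bs m$, by Lemma \ref{L:pf} (1). Suppose instead that the order $d$ of a bridge tends to infinity. Then pairing $\bs m$ with $\bs m^*$ as in \eqref{E:flip} gives $\Theta^{(i),X}(t)\ll_X|t|/d$. In both cases $\|\Theta^{(i),X}\|_T\to0$ for fixed $X$ and $T$. Now \eqref{E:uniform} forces $\Theta=0$, a contradiction.

So all orders are bounded. The legs at a node have distinct orders, so their number is bounded as well. We may therefore assume that the forests differ only in the weights of the nodes. They then have a common modulus $K$ and a common function $\Omega:=\Omega^{(i)}$, and
\[
B_i(\bs m)=B_1(\bs m)+\frac14\sum_vk_{i,v}m_v^2,\qquad k_{i,v}\in\Z,\qquad\lambda_i:=\max_v|k_{i,v}|\to\infty.
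\]

\emph{Nodes.} By Proposition \ref{P:values} (2), there is an admissible point $t_0$ with $\mu:=\Theta^{(1)}[t_0]\ne0$. Let $R$ be its denominator. We may assume that the $k_{i,v}$ are independent of $i$ modulo $R$, so that $e(t_0B_i(\bs m))$ is independent of $i$. Passing to a subsequence does not change $\mu$, by \eqref{E:Lebesgue}. We may further assume that $B_i/\lambda_i$ converges. Its limit is a nonzero diagonal form $\sum_vb_vm_v^2$ with real coefficients. For fixed $X$, the functions $\Theta^{(i),X}(t_0+s/\lambda_i)$ then converge, locally uniformly in $s$, to
\[
G^X(s):=\sum_{\max|m_v|\le X}\Omega(\bs m)\,e\big(t_0B_1(\bs m)\big)\,e\Big(s\sum_vb_vm_v^2\Big)=:\sum_{\alpha\in\R}\widehat G^X(\alpha)e(s\alpha).
\]
Apply \eqref{E:shift} to $\Theta^{(i)}$ and \eqref{E:Lebesgue} to $\Theta^{(1)}$, with $T/\lambda_i$ in place of $T$. Since $\Theta^{(i)}=\Theta^{(1)}$, letting $i\to\infty$ gives $\|G^X-\mu\|_T\ll X^{-1/4}$, uniformly in $T$. Letting $T\to\infty$ gives $\|\widehat G^X-\mu\bs1\|_{\ell^2}\ll X^{-1/4}$. Thus $\widehat G^X\to\mu\bs1$ pointwise.

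We compute this limit in a second way. Split the sum according to $\bs m$ modulo $R$ and the indices $j_v$. Then $\widehat G^X$ becomes a linear combination of convolution products, with one factor for each node. If $b_v=0$, the factor converges to a multiple of $\bs1$. If $b_v\ne0$, it converges in every $\ell^p$ with $p>1$ to a function $b_vm^2\mapsto c(m)m^{-j_v}$, where $m\in\N$ and $c$ is periodic. Choose $\mathcal B$ so that every nonzero $b_v$ has the form $b\ell^2$ with $b\in\mathcal B$ and $\ell\in\N$. For a suitable $D$, each of these functions is a linear combination of the $\vartheta_{b,y,j}$. Hence $\mu\bs1$ equals a polynomial in the $\vartheta_{b,y,j}$ without constant term. Since $\mu\ne0$, this contradicts Lemma \ref{L:indep}.
\end{proof}

\section{Conclusion and future work}

\begin{enumerate}
\item Any manifold that answers Problem \ref{P:Kirby} in the affirmative must be a homology sphere with a hyperbolic piece. Excluding it needs much less than the volume conjecture. It would be enough to show that its Galois conjugates $\tau(M;\zeta)$ are unbounded.

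\item We do not know whether $J_M$ separates all graph homology spheres. The proof of Theorem \ref{T:main} (3) uses compactness, and gives no bound for the number of manifolds with given invariants.

\item We proved that $N\le\kappa\le\sum_v(2\delta_v-5)$, where the sum runs over the nodes. The upper bound is attained for star graphs, and whenever all nodes have degree $3$. We do not know whether it is always attained.

\item For rational homology spheres, a node may have one bridge and two legs of order $2$. Then $F_v$ does not decay and $c_{v,1}$ has nonzero mean, so Lemma \ref{L:tail} does not apply. Treating such nodes is the main obstacle to recognizing lens spaces among graph manifolds by this method.
\end{enumerate}

\end{document}
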